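# Fair Data Exchange, One Layer at a Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit the fair-exchange game of Hakim, Papadimitriou and Yannakakis, in which agents collect data at a cost and every pair swaps the smaller of their two amounts. Their main result is that the game is supermodular in total-access coordinates, that its pure equilibria form a lattice whose extremes are computable in quadratic time, and that the greatest equilibrium is truthfully implementable and Pareto-optimal among all profiles. We give a short, self-contained proof of all of these statements from one identity. If $k$ agents have access to at least $u$ units of data, each of them collects a $1/k$ share of the $u$-th unit. Payoffs are therefore integrals over yes-or-no cost-sharing games, one for each $u$, and the theorem follows by comparing sets of agents.

**Keywords:** data exchange, mechanism design, supermodular games, serial cost sharing

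## 1 Introduction

Organizations that may not sell data can often still trade it. The terms of the trade matter, because a partner who is promised everything has little reason to gather anything. Hakim, Papadimitriou and Yannakakis [2026], henceforth HPY, address this with the *fair-exchange contract*: two agents who have collected $x_i$ and $x_j$ each give the other $\min\{x_i,x_j\}$. They prove that the resulting game has a greatest equilibrium with strong incentive and welfare guarantees.

Their proof has several parts. The lattice comes from the general theory of supermodular games. An algorithm for the greatest equilibrium is verified by two deviation lemmas and an induction. Truthfulness is proved by comparing two runs of that algorithm, and a further transformation of the benefit functions handles off-platform collection.

We replace these arguments with one decomposition. Suppose three agents collect $(1,3,4)$, so that they access $(3,7,8)$. The third agent's collection can be written as
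$$4=\tfrac33+\tfrac42+\tfrac11 .$$
She collects a third of the first three units, which all three agents reach, half of the next four, which two agents reach, and all of the last. In general, each *layer* of access is a good whose cost is split equally among its users. Within a layer, company lowers the price, so there is a largest group willing to pay. These groups are the layers of the greatest equilibrium.

### 1.1 Overview of Results

The following four statements make up HPY's main theorem. We prove them under the original hypotheses, without assuming differentiability, strict concavity or absence of ties.

- **Supermodularity (Section 3).** In total-access coordinates, payoffs have increasing differences and positive spillovers.
- **Equilibria (Section 4).** Ordered by total access, the pure Nash equilibria form a nonempty complete lattice. Its greatest and least elements are computable in $O(n^2)$ time. We also obtain a max–min formula for the greatest.
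- **Truthfulness (Section 5.2).** The mechanism that selects the greatest equilibrium is truthful under both full and partial enforcement.
- **Pareto optimality (Section 5.3).** Every agent weakly prefers the greatest equilibrium to any other equilibrium, and no profile at all Pareto-dominates it.

HPY's graph and integer variants are separate results, which we do not reprove.

### 1.2 Related Work

The closest work is HPY, whose proof is the only one we know. The model, the theorem, the total-access coordinates, the $K$-data levels and both algorithms below are theirs. Our identity is an integrated form of their observation that collection grows with access at rate $1/k$. They obtain the lattice and the welfare ranking of equilibria from Topkis [1979] and Vives [2005]. Later papers on exchange without money, such as Akrami and Ray Chaudhury [2026] and Colin-Mourre et al. [2026], concern different models.

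Our method comes from cost sharing. Splitting each increment equally among its users is the airport rule of Littlechild and Owen [1973] and the serial rule for excludable public goods of Moulin [1994]. Serving the largest willing group is the standard route to truthfulness in that literature [Moulin 1994; Moulin and Shenker 2001]. Our contribution is to recognize fair exchange as this rule in other coordinates, and to derive the whole HPY theorem layer by layer.

Two smaller ideas are also borrowed. Our construction of meets follows the pattern of Tarski [1955] and Zhou [1994]. Examining the lowest agent who moves up is HPY's approach to Pareto optimality, and similar reasoning appears in Moulin and Shenker [1992]. None of the cited results is used as a step in our proofs.

## 2 Model

### 2.1 Payoffs under fair exchange

Each agent $i\in N=\{1,\dots,n\}$ has a unit cost $c_i>0$ and a continuous, nondecreasing, concave benefit function $b_i:[0,\infty)\to\mathbb R$ whose slope tends to $0$ at infinity. Subtracting a constant, we take $b_i(0)=0$. Throughout, $u$ is a positive real and $b_i'(u)$ is the **left** derivative. It is nonincreasing and left-continuous, and $b_i(t)=\int_0^t b_i'(u)\,du$.

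At a collection profile $X\in[0,\infty)^n$, agent $i$ has total access and payoff
$$t_i=\sum_{j\in N}\min\{x_i,x_j\},\qquad U_i(X)=b_i(t_i)-c_ix_i .$$
We write $\Phi(X)=T=(t_1,\dots,t_n)$ and compare vectors coordinatewise.

### 2.2 Layers

The *layer* of $T$ at height $u$ is the set
$$L_T(u)=\{j: t_j\ge u\}.$$
Thus $T\le T'$ exactly when $L_T(u)\subseteq L_{T'}(u)$ for all $u$.

**Lemma 2.1 (Equal shares).** *The map $\Phi$ is a bijection of $[0,\infty)^n$. If $T=\Phi(X)$, then $X$ and $T$ rank the agents in the same way, and*
$$x_i=\int_0^{t_i}\frac{du}{|L_T(u)|}.\tag{1}$$

*Proof.* Let $H(y)=\sum_j\min\{y,x_j\}$ on $[0,\max_j x_j]$, so that $t_j=H(x_j)$. This function is piecewise linear with left slope $|\{j:x_j\ge y\}|\ge1$. It is therefore strictly increasing, and its left slope equals $|L_T(H(y))|$. Hence $H^{-1}$ has left slope $1/|L_T(u)|$ at $u$, which gives (1) and injectivity.

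Conversely, given any $T$, let $G(v)=\int_0^v du/|L_T(u)|$ on $[0,\max_jt_j]$ and put $x_j=G(t_j)$. Then $G^{-1}$ vanishes at $0$ and has left slope $|\{j:x_j\ge y\}|$. So $G^{-1}=H$ and $\Phi(X)=T$. ∎

Define the *gain* of agent $i$ when a set $S$ shares the layer at height $u$:
$$g_i(u,S)=\begin{cases}b_i'(u)-c_i/|S|,& i\in S,\\ 0,& i\notin S.\end{cases}$$
By (1), her payoff $V_i(T):=U_i(\Phi^{-1}(T))$ is
$$V_i(T)=\int_0^\infty g_i\big(u,L_T(u)\big)\,du.\tag{2}$$
A member gains more in a larger group and at a lower height:
$$g_i(u,S)\le g_i(u',S')\qquad\text{whenever } i\in S\subseteq S' \text{ and } u'\le u.\tag{3}$$

## 3 Supermodularity

**Theorem 3.1 (Supermodularity and positive spillovers).** *For $0\le t\le t'$, both $V_i(t',T_{-i})-V_i(t,T_{-i})$ and $V_i(t',T_{-i})$ are nondecreasing in $T_{-i}$.*

*Proof.* The function $m_i(u)=g_i(u,L_T(u)\cup\{i\})$ does not depend on $t_i$, and by (3) it is nondecreasing in $T_{-i}$. By (2), the two quantities are $\int_t^{t'}m_i$ and $\int_0^{t'}m_i$. ∎

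## 4 Equilibria

We call $T$ an *equilibrium* if $\Phi^{-1}(T)$ is a pure Nash equilibrium of the original game, in which agents choose collections.

**Definition 4.1 ($K$-data levels).** For $1\le K\le n$, let $r_i^K$ and $s_i^K$ be the least and greatest maximizers of $b_i(t)-c_it/K$ over $t\ge0$.

They exist because this continuous function tends to $-\infty$. They are HPY's min-$K$-data level and $K$-data level, with the maximum defining the latter read as a supremum (zero for the empty set).

For $i\in S$ and $K=|S|$, the function being maximized is concave with left derivative $g_i(u,S)$. Hence
$$g_i(u,S)\ge0\iff u\le s_i^{K},\tag{4}$$
$$g_i(u,S)>0\ \text{ if } u<r_i^K,\qquad g_i(u,S)\le0\ \text{ if } u>r_i^K.\tag{5}$$

### 4.1 Layer equilibrium conditions

**Definition 4.2 (Willing and closed sets).** A set $S$ is *willing* at $u$ if $g_i(u,S)\ge0$ for every $i\in S$. It is *closed* at $u$ if $g_i(u,S\cup\{i\})\le0$ for every $i\notin S$.

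In words, nobody wants to leave a willing set and nobody wants to join a closed one. By (3), at any given height, **unions of willing sets are willing and intersections of closed sets are closed**. A layer is always tested at its own height.

**Lemma 4.3 (Layer conditions).** *$T$ is an equilibrium if and only if all its layers are willing and closed.*

*Proof.* Let $X=\Phi^{-1}(T)$ and fix $i$. We first check that it does not matter whether she deviates against $X_{-i}$ or against $T_{-i}$.

With $X_{-i}$ fixed, her access is a concave piecewise linear function of her collection. Its slopes to the left and right of $x_i$ are $|\{j:x_j\ge x_i\}|$ and $1+|\{j:x_j>x_i\}|$. With $T_{-i}$ fixed, (1) makes her collection a piecewise linear function of her access, whose slopes at $t_i$ are the reciprocals of these two numbers. (If $x_i=0$, only right slopes occur.)

So near $(x_i,t_i)$ she faces the same collection–access pairs in both problems. Both are concave maximization problems: the first because $b_i$ is concave and nondecreasing, the second because $m_i$ is nonincreasing in $u$ by (3). Local maxima are thus global, and $x_i$ is a best response to $X_{-i}$ exactly when $t_i$ maximizes $t\mapsto\int_0^t m_i$.

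Since $m_i$ is nonincreasing and left-continuous, this holds exactly when $m_i\ge0$ on $(0,t_i]$ and $m_i\le0$ on $(t_i,\infty)$. Taken over all $i$, these conditions say that every layer is willing and closed. ∎

### 4.2 Lattice structure

**Lemma 4.4 (Greatest equilibrium under a cap).** *If all layers of $M\in[0,\infty]^n$ are closed, then*
$$t_i=\max_{S\ni i}\ \min_{j\in S}\ \min\{M_j,\ s_j^{|S|}\}$$
*defines the greatest equilibrium $T\le M$.*

*Proof.* By (4), the layer $W=L_T(u)$ is the union of all willing subsets of $L_M(u)$. In particular it is willing, and $T\le M$.

Suppose some $i\notin W$ has $g_i(u,W\cup\{i\})>0$. Since $L_M(u)$ is closed and contains $W$, (3) forces $i\in L_M(u)$. But then $W\cup\{i\}$ is a larger willing subset of $L_M(u)$, which is impossible. So $W$ is closed, and $T$ is an equilibrium by Lemma 4.3.

If $E\le M$ is any equilibrium, then $L_E(u)$ is a willing subset of $L_M(u)$ for each $u$. Hence $E\le T$. ∎

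**Theorem 4.5 (Equilibrium lattice).** *The equilibria form a nonempty complete lattice. The greatest one, $T^{\max}$, is given by*
$$t_i^{\max}=\max_{S\ni i}\ \min_{j\in S}\ s_j^{|S|}.\tag{6}$$
*Its layer at $u$ is the largest set willing at $u$, which we denote by $A(u)$.*

*Proof.* The set $N$ is closed, so Lemma 4.4 with $M=(\infty,\dots,\infty)$ gives (6), and (4) identifies the layers.

Now let $M$ be the coordinatewise infimum of a nonempty family of equilibria. Each layer of $M$ is the intersection of their layers and so is closed. By Lemma 4.4, the family has a greatest lower bound among equilibria. Every family then also has a least upper bound, namely the greatest lower bound of its upper bounds. ∎

We write $T^{\min}$ for the least equilibrium.

### 4.3 Algorithms

HPY's two algorithms sweep through the layers, one upward and one downward. Ties are broken arbitrarily.

> **Algorithm 1.** Start with $R=N$ and $p=0$. While $R\ne\emptyset$: choose $i\in R$ minimizing $s_i^{|R|}$, set $p\gets\max\{p,s_i^{|R|}\}$ and $t_i\gets p$, and delete $i$ from $R$.

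> **Algorithm 2.** Start with $C=\emptyset$ and $p=\infty$. While $C\ne N$: choose $i\notin C$ maximizing $r_i^{|C|+1}$, set $p\gets\min\{p,r_i^{|C|+1}\}$ and $t_i\gets p$, and add $i$ to $C$.

**Theorem 4.6 (Correctness of the algorithms).** *Algorithm 1 returns $T^{\max}$ and Algorithm 2 returns $T^{\min}$. Given the levels, both equilibria and their collection profiles are computable in $O(n^2)$ operations.*

*Proof.* Each algorithm makes $n$ scans of the agents, and (1) is a sum of at most $n$ terms once $T$ is sorted. This gives the time bound. In each case, let $T$ be the output.

**Algorithm 1.** A nonempty layer $L_T(u)$ equals the set $R$ at the start of the first iteration that makes $p\ge u$. In that iteration $\min_{j\in R}s_j^{|R|}\ge u$. So, for *any* nonnegative input,
$$u\le s_j^{|L_T(u)|}\qquad\text{for all } j\in L_T(u).\tag{7}$$
For the true levels this says that $L_T(u)$ is willing, so $L_T(u)\subseteq A(u)$.

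Conversely, when the first member $i$ of $A(u)$ is deleted, we have $R\supseteq A(u)$. Then $s_i^{|R|}\ge u$ by (3) and (4), so $p\ge u$ from that point on. Hence $A(u)\subseteq L_T(u)$.

**Algorithm 2.** A layer $L_T(u)\neq N$ equals the set $C$ at the start of the first iteration that makes $p<u$. In that iteration $r_j^{|C|+1}<u$ for all $j\notin C$, so the layer is closed by (5). By Lemma 4.4 some equilibrium lies below $T$, and hence $T^{\min}\le T$.

Conversely, when the first agent $i$ outside the closed set $L_{T^{\min}}(u)$ is added, $C$ lies inside that set. Then $r_i^{|C|+1}\le u$ by (3) and (5), so $p\le u$ from that point on. Thus $t_j\le u$ for every $u>t_j^{\min}$, and $T\le T^{\min}$. ∎

## 5 Truthfulness and Pareto Optimality

Both remaining results use the following comparison within one layer.

**Lemma 5.1 (Layer comparison).** *Suppose that $S\subseteq A(u)$, or that $g_j(u,S)\ge0$ for all $j\in S\setminus\{i\}$. Then $g_i(u,S)\le g_i(u,A(u))$.*

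*Proof.* The right side is nonnegative, so assume that the left side is positive. Then $i\in S$. Under the second hypothesis $S$ is now willing, so $S\subseteq A(u)$ in either case. Apply (3). ∎

### 5.1 Mechanism Models

Each agent reports $n$ nonnegative numbers as her levels $s_i^K$. We do not require them to be monotone in $K$. The mechanism runs Algorithm 1 on the reports, obtains $\hat T$, and recommends $\hat X=\Phi^{-1}(\hat T)$. HPY's truthfulness theorem covers two enforcement models.

- **Model 1 (full enforcement).** Agent $i$ must collect exactly $\hat x_i$.
- **Model 2 (partial enforcement).** She may collect any amount. If she submits at least $\hat x_i$, the exchange credits her with exactly $\hat x_i$. Otherwise she receives nothing from the others. Either way she keeps all the data she collected.

### 5.2 Truthfulness Under Enforcement

**Theorem 5.2 (Truthfulness).** *In either model, suppose that all agents other than $i$ report truthfully and follow the recommendation. Whatever $i$ reports and then does, her payoff is at most $V_i(T^{\max})$, which she obtains by reporting truthfully and complying.*

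*Proof.* If she takes part in the exchange, she collects $\hat x_i+z$ and accesses $\hat t_i+z$ for some $z\ge0$; put $h=\hat t_i$. Model 1 is the case $z=0$. If she stays out, she collects and accesses some $z\ge0$; put $h=0$. By (1), in both cases her true payoff is
$$\int_0^h g_i\big(u,L_{\hat T}(u)\big)\,du+\int_h^{h+z}g_i\big(u,\{i\}\big)\,du .$$
The other agents reported their true levels, so by (7) and (4) their gains in $L_{\hat T}(u)$ are nonnegative. The set $\{i\}$ has no other members. Lemma 5.1 therefore bounds both integrands by $g_i(u,A(u))$. This function is nonnegative, and by (2) its integral over $(0,\infty)$ is $V_i(T^{\max})$. ∎

### 5.3 Global Pareto Optimality

**Theorem 5.3 (Pareto optimality).** *Let $T$ be any profile.*

1. *If $T\le T^{\max}$, then $V_i(T)\le V_i(T^{\max})$ for every $i$.*
2. *Otherwise, $V_i(T)<V_i(T^{\max})$ for some $i$.*

*Hence every agent weakly prefers $T^{\max}$ to each equilibrium, and no profile Pareto-dominates $T^{\max}$.*

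*Proof.* For part 1, we have $L_T(u)\subseteq A(u)$ for all $u$, so we integrate the inequality of Lemma 5.1.

For part 2, let
$$a=\min\{t_j^{\max}: t_j>t_j^{\max}\},\qquad R=\{j:\max\{t_j,t_j^{\max}\}>a\}.$$
For $u\le a$ we have $L_T(u)\subseteq A(u)$, because every agent with $t_j>t_j^{\max}$ already lies in $A(u)$. For $u>a$, both $L_T(u)$ and $A(u)$ are subsets of $R$.

The agent attaining the minimum $a$ belongs to $R$. Taking $S=R$ in her formula (6) shows that some $i\in R$ has $s_i^{|R|}\le a$. By (4) and (3), at heights above $a$ this agent $i$ has strictly negative gain in every subset of $R$ containing her. She therefore lies in no $A(u)$ with $u>a$, so $t_i^{\max}\le a$. Since $i\in R$, it follows that $t_i>a$.

Her layers between $a$ and $t_i$ thus contribute a strict loss. Together with Lemma 5.1, this gives
$$V_i(T)<\int_0^a g_i\big(u,L_T(u)\big)\,du\le\int_0^a g_i\big(u,A(u)\big)\,du=V_i(T^{\max}).\qquad∎$$

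## 6 Discussion and Open Questions

The layer view explains why fair exchange has guarantees that supermodular games lack in general. The greatest equilibrium assembles the largest willing group at every height at once. A misreport cannot place a truthful agent in a layer she would refuse, and private collection is simply a layer with one member.

Identity (1) depends on every pair being allowed to trade. On a path of three agents, the collections $(1,1,1)$ give access $(2,3,2)$, so even the ranking is lost. With integer collections the identity survives, but integrality ties different layers together. It would be interesting to know whether a modified decomposition also accounts for HPY's results in these two variants.
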